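\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\tr}{\mathsf{T}}

\title[On the Galois group of Zudilin's equation]
{On the difference Galois group of Zudilin's order three equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dreyfus and Poulet proved that a $q$-difference equation of order three,
proposed by Zudilin, has Galois group $\GL_3(\CC)$ for every nonzero value
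of its parameter. We give a short algebraic proof, valid whenever $q$ is not
a root of unity. Three formal solutions show that the group is connected and
contains the matrices $\Diag(s,1,1)$, and a comparison of degrees shows that
it is irreducible. Two matrix identities then finish the proof. No
classification of algebraic groups is used.
\end{abstract}

\maketitle

\section{Introduction}

The Galois group of a linear difference equation measures the algebraic
dependence among its solutions, and proving that it is large is a standard
route to transcendence results, see \cite{vdPS97,HS08}. We are concerned with
$q$-difference equations. Fix $q\in\CC^*$, not a root of unity, together with
a compatible system of roots $q^{1/\ell}$. The base field and its
$\CC$-automorphism are
\[
\kk=\CC(z^{1/*})=\bigcup_{\ell\geq1}\CC(z^{1/\ell}),
\qquad \phi(z^r)=q^rz^r\quad(r\in\QQ).
\]
In this setting, Galois groups of equations of order two are computed by an
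algorithm of Hendriks \cite{Hen97}, and a general method for order three was
developed by Dreyfus and Poulet \cite{DP22}.

The work \cite{DP22} was prompted by a question of Zudilin on the equation
\begin{equation}\label{eq:Z}
t\,y(q^3z)-(t+qt+q^4z^2)\,y(q^2z)+q(t-q^2z)\,y(qz)+q^3z\,y(z)=0.
\end{equation}
When $|q|<1$, one of its solutions is the series of Rogers--Ramanujan type
\[
U(z,t)=\sum_{m,n\geq0}\frac{q^{m^2+3mn+3n^2}z^mt^n}{(q;q)_m(q^3;q^3)_n},
\qquad (a;q)_n=\prod_{j=0}^{n-1}(1-aq^j).
\]
Our purpose is to give a simpler proof of the answer, which is the theorem
stated in the introduction of \cite{DP22}.

\begin{thmintro}[Theorem \ref{thm:main}]
Let $t\in\CC^*$. Equation \eqref{eq:Z} has difference Galois group
$\GL_3(\CC)$ over $\CC(z^{1/*})$.
\end{thmintro}

The only earlier proof that we know is that of \cite{DP22}, which eliminates
the other groups in turn. Reducible groups are excluded with the
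factorisation method of \cite{ABPS21}, and imprimitive groups with a normal
form and a Newton polygon. A study of primitive groups, together with the
classification in \cite{SU93}, leaves $\mathrm{SO}_3$ and $\mathrm{SL}_3$ as
candidates for the derived group. The theta torus of the analytic local
theory \cite{RS09} rules out the first, and a separate computation gives the
determinant.

We use the torus at the start instead. Equation \eqref{eq:Z} has two power
series solutions and a third solution $\theta f$, where $f$ is a power series
and $\theta$ is a symbol. These solutions lie in a field with constants
$\CC$, so the group is connected. Rescaling $\theta$ shows that it contains
$\Diag(s,1,1)$ for all $s\in\CC^*$. An irreducible group with these two
properties is $\GL_3(\CC)$, by a direct computation in its Lie algebra. Thus
the imprimitive case, the primitive case, the analytic theory and the
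determinant computation all disappear, and $|q|$ plays no role. From
difference Galois theory we quote only the basic facts in
Theorem~\ref{thm:PV}. We use no result of \cite{DP22}, and we do not revisit
its general algorithm.

Several of the ideas have earlier sources. Combining irreducibility with a
torus that comes from an irregular singularity is a method of Katz for
differential equations \cite{Kat90}, developed for $q$-difference equations
by Roques \cite{Roq11,Roq12}. Our torus is the theta torus of \cite{RS09},
constructed by hand. Proposition~\ref{prop:group} is classical and goes back
to Kostant \cite{Kos58}, see also \cite[Chapter~1]{Kat90}.
Lemma~\ref{lem:conn} rests on the absence of proper finite difference field
extensions of $\kk$, see \cite{Hen97}. The argument of Lemma~\ref{lem:line}
is standard, and appears for the shift in \cite[Section~2]{Fen26}. The degree
comparison that ends Section~\ref{sec:irr} is the one in
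\cite[Section~2.3]{DP22}. All of these are proved below in the form in which
we need them.

The paper is organised as follows. Section~\ref{sec:alg} recalls the Galois
theory and contains two lemmas on systems of any order.
Section~\ref{sec:group} gives the criterion for a group to be $\GL_n(\CC)$.
We treat \eqref{eq:Z} in Section~\ref{sec:three}, and record a consequence
for its solutions in Section~\ref{sec:app}.

\subsection*{Notations and conventions}
A difference field is a field with an automorphism $\phi$, and its constants
are the elements fixed by $\phi$. We write $G^0$ for the identity component
of an algebraic group $G$, and $M^\tr$ for the transpose of a matrix $M$. For
$r\in\kk^*$, the rational numbers $\val r$ and $\deg r$ are the order of
vanishing at $0$ and the order of the pole at $\infty$, normalised by
$\val z=\deg z=1$. Both are preserved by $\phi$.

\section{Difference algebra}\label{sec:alg}

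\subsection{Galois groups}

Let $A\in\GL_n(\kk)$. Throughout this section we suppose given a difference
\emph{field} extension $\Omega$ of $\kk$ with constants $\CC$, and a matrix
$Y\in\GL_n(\Omega)$ such that $\phi(Y)=AY$. Let $R=\kk[Y,1/\det Y]$, let
$F\subset\Omega$ be its field of fractions, and let $G$ be the group of
$\kk$-algebra automorphisms of $R$ that commute with $\phi$. The action of
$G$ extends to $F$. We use the following facts, see \cite[Theorem~1.13,
Proposition~1.23, Corollary~1.24 and Theorem~1.29]{vdPS97}.

\begin{thm}\label{thm:PV}
The ring $R$ is a Picard--Vessiot ring of the system $\phi(Y)=AY$, so $G$ is
its difference Galois group over $\kk$. Moreover:
\begin{itemize}
\item the map $\sigma\mapsto Y^{-1}\sigma(Y)$ identifies $G$ with an
algebraic subgroup of $\GL_n(\CC)$;
\item an algebraic subgroup $H\subset G$ has fixed field $F^H=\kk$ if and
only if $H=G$.
\end{itemize}
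\end{thm}

\subsection{Connectedness}

\begin{lem}\label{lem:conn}
Under the assumptions of this section, $G$ is connected.
\end{lem}

\begin{proof}
The finite group $G/G^0$ acts on $F^{G^0}$ with fixed field $\kk$. Hence
$F^{G^0}=\kk(u)$ for some $u$ algebraic over $\kk$, and this field is stable
under $\phi^{\pm1}$. Choose $x=z^{1/\ell}$ such that $u$ is algebraic over
$\CC(x)$ and $\phi^{\pm1}(u)\in\CC(x,u)$. Then $\phi$ is an automorphism of
$\CC(x,u)$, so the finite set of branch points of $\CC(x,u)/\CC(x)$ is stable
under multiplication by $q^{1/\ell}$. As $q$ is not a root of unity, this set
lies in $\{0,\infty\}$. The connected finite coverings of $\CC^*$ are the
power maps, so $\CC(x,u)=\CC(\xi)$ with $\xi^m=x$ for some $m\geq1$. All the
$m$th roots of $x$ belong to $\kk$. Thus $F^{G^0}=\kk$, and $G^0=G$.
\end{proof}

\subsection{Invariant lines}

\begin{lem}\label{lem:line}
Let $u\in F^n$ be a nonzero vector such that the line $\CC u$ is stable under
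$G$. Suppose that $\phi(u)=Bu$ with $B\in\GL_n(\CC[z,z^{-1}])$. Then there
are $h\in F^*$ and $d\in\QQ$ such that $u\in h\,\kk^n$ and
$\phi(h)\in\CC^*z^dh$.
\end{lem}

\begin{proof}
The ratios of the nonzero entries of $u$ are fixed by $G$, so they lie in
$\kk$. We may therefore write $u=hP$, where $h\in F^*$ and the entries of $P$
are polynomials in some $x=z^{1/\ell}$ with no common zero. With
$\alpha=\phi(h)/h$ we have
\[
BP=\alpha\,\phi(P),
\]
so $\alpha\in\CC(x)$. At every point of $\CC^*$, the vectors $BP$ and
$\phi(P)$ are both finite and nonzero. Hence $\alpha$ has no zero and no pole
in $\CC^*$, and it is a monomial.
\end{proof}

\section{A criterion for the general linear group}\label{sec:group}

A subgroup of $\GL_n(\CC)$ is irreducible if $0$ and $\CC^n$ are its only
stable subspaces. Recall that a connected algebraic subgroup of $\GL_n(\CC)$
has the same stable subspaces as its Lie algebra.

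\begin{prop}\label{prop:group}
Let $G\subset\GL_n(\CC)$ be a connected and irreducible algebraic group that
contains $\Diag(s,1,\dots,1)$ for all $s\in\CC^*$. Then $G=\GL_n(\CC)$.
\end{prop}

\begin{proof}
Let $\lambda$ be the row $(1,0,\dots,0)$ and let $v=\lambda^\tr$. The Lie
algebra $\lie$ of $G$ contains $e=v\lambda=\Diag(1,0,\dots,0)$. For
$X\in\lie$, the relations $e^2=e$ and $eXe=(\lambda Xv)e$ give
\[
2Xe=[X,e]+[[X,e],e]+2(\lambda Xv)\,e .
\]
Hence $\lie e\subset\lie$. The subspace
$W=\{w\in\CC^n\mid w\lambda\in\lie\}$ contains $v$. It is stable under
$\lie$, because for $X\in\lie$ and $w\in W$ we have
\[
(Xw)\lambda=[X,w\lambda]\,e+(\lambda Xv)\,w\lambda\in\lie .
\]
So $W$ is stable under $G$, and $W=\CC^n$. It follows that
\[
w(\lambda g)=g^{-1}\bigl((gw)\lambda\bigr)g\in\lie
\qquad\text{for all } w\in\CC^n,\ g\in G.
\]
The common kernel of the rows $\lambda g$ is a proper $G$-stable subspace,
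hence is zero. These rows therefore span the space of all rows. Thus $\lie$
contains every $n\times n$ matrix, and $G=\GL_n(\CC)$.
\end{proof}

\section{The Galois group of the equation of order three}\label{sec:three}

Fix $t\in\CC^*$. Equation \eqref{eq:Z} reads $L(y)=0$, where
$L=\sum_{i=0}^3a_i\phi^i$ and
\[
a_0=q^3z,\qquad a_1=qt-q^3z,\qquad a_2=-(t+qt+q^4z^2),\qquad a_3=t.
\]
Its Galois group is by definition that of the system $\phi(Y)=AY$ with
\[
A=\begin{pmatrix}0&1&0\\0&0&1\\-a_0/t&-a_1/t&-a_2/t\end{pmatrix}.
\]
Since $\det A=-q^3z/t$, we have $A\in\GL_3(\CC[z,z^{-1}])$.

\subsection{Formal solutions}

Let $\widehat\kk=\bigcup_{\ell\geq1}\CC((z^{1/\ell}))$ be the field of
Puiseux series, on which $\phi$ acts term by term. Let $\theta$ be an
indeterminate and put $c=-q^2/t$. We extend $\phi$ to an automorphism of the
field $\Omega=\widehat\kk((\theta))$ by setting $\phi(\theta)=cz\theta$, that
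is,
\[
\phi\Bigl(\sum_jf_j\theta^j\Bigr)=\sum_j(cz)^j\phi(f_j)\,\theta^j .
\]
The constants of $\Omega$ are $\CC$. Indeed, if $(cz)^j\phi(f_j)=f_j$ for all
$j$, then comparing $z$-adic valuations gives $f_j=0$ for $j\neq0$, and
$f_0\in\CC$ because $q^r\neq1$ for $r\in\QQ^*$.

\begin{lem}\label{lem:sol}
The equation $L(y)=0$ has solutions
\[
y_1\in\theta\,(1+z\CC[[z]]),\qquad y_2\in1+z^2\CC[[z]],\qquad
y_3\in z+z^2\CC[[z]].
\]
The matrix $Y=(\phi^{i-1}(y_j))_{1\leq i,j\leq3}$ belongs to $\GL_3(\Omega)$
and satisfies $\phi(Y)=AY$.
\end{lem}

\begin{proof}
For $m\geq0$ we have
\[
L(z^m)=tq^m(q^m-1)(q^m-q)\,z^m+q^3(1-q^m)\,z^{m+1}-q^{2m+4}z^{m+2}.
\]
The coefficient of $z^m$ is nonzero for $m\geq2$. Solving term by term, we
see that $L$ maps $z^2\CC[[z]]$ onto itself. This space contains $L(1)$ and
$L(z)$, which gives $y_2$ and $y_3$.

Next, $L(\theta f)=z\theta\,M(f)$, where
\[
M=q^3+ca_1\phi+c^2qz\,a_2\phi^2+c^3q^3z^2a_3\phi^3 .
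\]
As $ca_1(0)=-q^3$, we have $M(z^m)\in q^3(1-q^m)z^m+z^{m+1}\CC[z]$. So $M$
maps $z\CC[[z]]$ onto itself, and this space contains $M(1)$. This gives
$y_1$.

The relation $\phi(Y)=AY$ restates $L(y_j)=0$. Finally, dividing the columns
of $Y$ by $\theta$, $1$ and $z$ respectively gives a matrix over $\CC[[z]]$
with constant term
\[
\begin{pmatrix}1&1&1\\0&1&q\\0&1&q^2\end{pmatrix},
\]
whose determinant is $q^2-q\neq0$.
\end{proof}

We are now in the setting of Section~\ref{sec:alg}, and we use this matrix
$Y$ to view the Galois group $G$ of \eqref{eq:Z} inside $\GL_3(\CC)$.

\subsection{Irreducibility}\label{sec:irr}

\begin{lem}\label{lem:irr}
The group $G$ is irreducible.
\end{lem}

\begin{proof}
Suppose first that $G$ stabilises a line $\CC v$. Then Lemma~\ref{lem:line}
applies to $u=Yv$, with $B=A$. We have $u=(y,\phi(y),\phi^2(y))^\tr$, where
$y\neq0$ and
\begin{equation}\label{eq:line}
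\sum_{i=0}^3a_i\,\phi^i(y)=0.
\end{equation}

Suppose next that $G$ stabilises a plane $\{w\mid v^\tr w=0\}$. Then $\CC v$
is stable under the transposes of the elements of $G$, so
Lemma~\ref{lem:line} applies to $u=(Y^\tr)^{-1}v$, with $B=(A^\tr)^{-1}$. Put
$y=\phi(u_3)/a_3$. The relation $u=A^\tr\phi(u)$ reads
\[
u_1=-a_0y,\qquad u_2=\phi(u_1)-a_1y,\qquad u_3=\phi(u_2)-a_2y.
\]
Thus $y\neq0$. Substituting these into $\phi(u_3)=a_3y$ and applying
$\phi^{-3}$, we find
\begin{equation}\label{eq:plane}
\sum_{i=0}^3\phi^{-i}(a_iy)=0.
\end{equation}

In both cases, Lemma~\ref{lem:line} lets us write $y=rh$ with $r\in\kk^*$ and
$\phi^i(h)\in\CC^*z^{id}h$ for all $i\in\ZZ$. Dividing \eqref{eq:line} or
\eqref{eq:plane} by $y$ gives a relation $T_0+T_1+T_2+T_3=0$ with
$T_i\in\kk^*$. Put $\delta=d$ in the first case and $\delta=-d$ in the
second. Then $\val T_i=\val a_i+i\delta$ and $\deg T_i=\deg a_i+i\delta$:
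\[
\begin{array}{c|cccc}
 & T_0&T_1&T_2&T_3\\ \hline
\val&1&\delta&2\delta&3\delta\\
\deg&1&1+\delta&2+2\delta&3\delta
\end{array}
\]
If $\delta<0$, then $T_3$ alone has the smallest valuation. If $\delta>1$,
then $T_0$ alone has the smallest valuation. If $0\leq\delta\leq1$, then
$T_2$ alone has the largest degree. So the sum cannot vanish, a
contradiction.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:main}
Let $t\in\CC^*$. Equation \eqref{eq:Z} has difference Galois group
$\GL_3(\CC)$ over $\CC(z^{1/*})$.
\end{thm}

\begin{proof}
For $s\in\CC^*$, the substitution $\theta\mapsto s\theta$ is an automorphism
of $\Omega$ that fixes $\kk$, commutes with $\phi$, and sends $Y$ to
$Y\Diag(s,1,1)$. It therefore restricts to an automorphism of
$\kk[Y,1/\det Y]$, and $\Diag(s,1,1)\in G$. The group $G$ is connected by
Lemma~\ref{lem:conn} and irreducible by Lemma~\ref{lem:irr}.
Proposition~\ref{prop:group} gives $G=\GL_3(\CC)$.
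\end{proof}

\section{Application to algebraic independence}\label{sec:app}

\begin{cor}
The nine elements $\phi^{i-1}(y_j)$, $1\leq i,j\leq3$, of
Lemma~\ref{lem:sol} are algebraically independent over $\CC(z^{1/*})$.
\end{cor}

\begin{proof}
Let $P$ be a polynomial over $\kk$ with $P(Y)=0$. Applying $G$ gives
$P(Yg)=0$ for all $g\in\GL_3(\CC)$. These $g$ are Zariski dense among the
$3\times3$ matrices over $\Omega$, and $Y$ is invertible, so $P=0$.
\end{proof}

For the passage from Theorem~\ref{thm:main} to the differential independence
of $U(z,t)$, $U(qz,t)$ and $U(q^2z,t)$, we refer to the introduction of
\cite{DP22}.

\end{document}
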